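\documentclass[english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Ordering Morley sequences in $NIP$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a dependent theory an invariant type fails to be generically stable exactly when its Morley sequences increase in some invariant linear quasi-order. The order can be chosen so that a single formula compares Morley sequences. It is also canonical: such orders either agree or are jointly independent, so a type of dp-rank $n$ has at most $n$ of them. An example from conformal geometry shows that the order cannot in general be made definable.
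\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be a complete $NIP$ theory with monster model $\M$. Let $p(x)$ be a global type in finitely many variables, invariant over a small set $B$. By a \textit{$B$-block} of $p$ we mean a Morley sequence of $p$ over $B$ indexed by $\Q$. Recall that $p$ is generically stable if and only if its blocks are indiscernible sets. When they are not, Chernikov and Simon \cite{CS} obtain a dependent expansion with an infinite definable linear order by naming one such sequence. We ask whether all of these sequences already lie in a common linear order, and whether that order is determined by $p$.

\begin{defn}
An \textit{ordering} of $p$ over $B$ is a $B$-invariant linear quasi-order $\leq$ on the set of realizations of $p|B$ such that $a<a'$ whenever $a'\models p|Ba$. For $B$-blocks $K,L$ we write $K<L$ if $k<l$ for all $k\in K$, $l\in L$.

An ordering is a \textit{scale} if there is a formula $\theta(x,x')$ over $B$ such that $\models\theta(k,l)\wedge\neg\theta(l,k)$ whenever $K<L$ are $B$-blocks, $k\in K$ and $l\in L$.

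Two orderings \textit{cross} over $B$ if there are $B$-blocks with $K<_1L$ and $L<_2K$. They are \textit{equivalent} if there is a small set over which both are invariant and do not cross.
\end{defn}

Orderings and scales restrict to larger bases. If $k\in K$, $l\in L$ and $l\leq k$, then the part of $L$ before $l$ is below the part of $K$ after $k$, and both parts are blocks. It follows that equivalence is transitive. It also follows that, for a scale, $K<L$ holds if and only if $\theta(k,l)$ holds for all $k\in K$, $l\in L$.

We rely on the following results. All sequences in them are indexed by $\Q$.

\begin{thm}\label{known}
Assume $T$ is $NIP$.

1) Let $(c_t)$ be an indiscernible sequence over $M$ which is not an indiscernible set over $M$. Then there are an open interval $U$ and a formula $\phi(z,x)$ over $M\cup\{c_t:t\notin U\}$ such that $\phi(\M,c_s)\supsetneq\phi(\M,c_t)$ for all $s<t$ in $U$.

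2) Let $I+J$ be $A$-indiscernible and let $\phi(z,x)$ be over $A$. Assume that for some $d$ the formula $\phi(d,x)$ is true on $I$ and false on $J$. Then there are a small $A'\supseteq A$, an $A'$-indiscernible sequence $I'+J'$ with the same $EM$-type over $A$, and $d'$ with $\phi(d',x)$ true on $I'$ and false on $J'$, for which the following does not occur: $d_1,d_2\models\tp(d'/A'I'J')$, the sequences $I'+K+J'$ and $I'+L+J'$ are $A'$-indiscernible, $\phi(d_1,x)\wedge\neg\phi(d_2,x)$ holds on $K$, and $\phi(d_2,x)\wedge\neg\phi(d_1,x)$ holds on $L$.

3) Let $I+K+J$ be indiscernible. If $I+J$ is indiscernible over $D$ and $K$ is indiscernible over $DIJ$, then $I+K+J$ is indiscernible over $D$.

4) A consistent global partial type which is invariant over a small model $B$ extends to a $B$-invariant complete type.
\end{thm}

\begin{rem}
Point 1) is what Shelah's proof of the strict order property gives, see \cite[Chapter 2]{Guide}.

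Point 2) is the main construction of Simon \cite[Section 5]{Orders}: in his terminology, every good quintuple can be refined to a linear one.

Point 3) is a form of the finite-cofinite theorem \cite[Theorem 3.30, Corollary 3.32]{Distal}, by which $I+K+J$ becomes $D$-indiscernible after removing at most $|D|+|T|$ elements of $K$. To deduce it, first stretch $K$ over $DIJ$.

For 4), such a partial type does not divide over $B$, so it does not fork over $B$ by \cite[Theorem 1.1]{CK}. In $NIP$ theories, global types which do not fork over a model are invariant over it.
\end{rem}

Simon deduces from 2) that every unstable $NIP$ theory has an infinite $\bigvee$-definable linear order. This is a weak form of the question, due to Shelah and Hrushovski, whether such a theory interprets an infinite linear order. He also expresses the hope that linear orders will serve in $NIP$ theories as strongly minimal sets do in $\omega$-stable ones. For that one wants to attach orders to a given type, in a canonical way. The order given by 2) is local: it concerns one gap of one sequence, and it depends on auxiliary parameters $A'$ produced by a maximality argument. Orders attached to a type are known in special situations. In algebraically closed valued fields an invariant type is generically stable exactly when it is orthogonal to the value group \cite{HHM}, and asymmetric regular types carry an invariant linear order \cite{MT}.

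In the next section we treat all invariant types in all $NIP$ theories. A type which is not generically stable has a scale over any sufficiently saturated model over which it is invariant, and inequivalent orderings are jointly independent (Theorem \ref{main}). In the last section we show that definable orders cannot do this job: there is a definable type, not generically stable, on which every definable linear quasi-order is constant. We stop short of a full orthogonality calculus, as we do not know whether scales control commutation (Question \ref{q}).

\section*{Existence and independence of scales}

We start with independence, which does not use $NIP$.

\begin{lem}\label{indep}
Let $\leq_1,\dots,\leq_n$ be pairwise inequivalent orderings of $p$ over $B$, let $(c_t)$ be a $B$-block, and let $s_j<t_j$ for $j\leq n$. Then there is a $B$-block $W$ with $c_{s_j}<_jW<_jc_{t_j}$ for all $j$.

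In particular, for every $B$-block $C$ and $S\subseteq\{1,\dots,n\}$ there is a $B$-block $W$ with $W<_jC$ for $j\in S$ and $C<_jW$ for $j\notin S$.
\end{lem}

\begin{proof}
Shrinking the intervals, we may assume that the $2n$ indices are distinct. For realizations $u_1,\dots,u_n,v_1,\dots,v_n$ of $p|B$, let $\Sigma(\bar u,\bar v)$ say that some $B$-block $W$ satisfies $u_j<_jW<_jv_j$ for all $j$. This condition is $B$-invariant. So if the $2n$ elements form a Morley sequence over $B$ in some arrangement, its truth depends only on the arrangement. It is true when all the $u$'s precede all the $v$'s, since we can insert a block between them.

Any arrangement in which each $u_j$ precedes $v_j$ is reached from one of these by transpositions of adjacent terms, each replacing $u_iv_j$ by $v_ju_i$ with $i\neq j$. So it is enough to show that if $\Sigma$ holds for the arrangement $E,u_i,v_j,F$, then it holds for $E,v_j,u_i,F$.

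Realize $E$ by a Morley sequence over $B$. As $\leq_i$ and $\leq_j$ are inequivalent, there are $BE$-blocks $K,L$ with $L<_iK$ and $K<_jL$. Take $k$ before $k'$ in $K$ and $l$ before $l'$ in $L$, and realize $F$ by a Morley sequence over $BEKL$. Both $Ekk'F$ and $Ell'F$ are Morley sequences over $B$. By assumption, some $W$ witnesses $\Sigma$ with $u_i=k$ and $v_j=k'$. Then
$$l'<_ik<_iW\qquad\text{and}\qquad W<_jk'<_jl,$$
so the same $W$ witnesses $\Sigma$ with $v_j=l$ and $u_i=l'$. This is the transposed arrangement.

For the last sentence, extend $C$ on both sides to a longer block, and take $s_j,t_j$ before or after $C$ as required.
\end{proof}

Orderings will be built from families of sets, which need not be definable. Say that two sets $Z,Z'$ \textit{cross on} $K,L$ if $K\subseteq Z\setminus Z'$ and $L\subseteq Z'\setminus Z$.

\begin{lem}\label{tests}
Let $\Z$ be a $B$-invariant family of sets of realizations of $p|B$. Assume that:

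(a) every $Z\in\Z$ meets every $B$-block in an initial segment, and any two elements of a $B$-block are separated by some $Z\in\Z$;

(b) no two members of $\Z$ cross on a pair of $B$-blocks.

Then there is an ordering of $p$ over $B$ such that, for all $B$-blocks $K,L$:

1) $K<L$ if and only if for all $k\in K$ and $l\in L$ some $Z\in\Z$ contains $k$ but not $l$;

2) if $K<L$ and $Z\in\Z$, then $K\subseteq Z$ or $L\cap Z=\emptyset$.
\end{lem}

\begin{proof}
For $a\models p|B$ let $\Upsilon(a)$ be the set of those $Z\in\Z$ which contain some $Ba$-block. By (a), if $Z\in\Upsilon(a)$ then $a\in Z$, and if $Z\notin\Upsilon(a)$ then $Z$ is disjoint from every $Ba$-block. Hence a member of $\Upsilon(a)\setminus\Upsilon(a')$ and a member of $\Upsilon(a')\setminus\Upsilon(a)$ would cross on the blocks witnessing their membership. By (b), the sets $\Upsilon(a)$ form a chain. So
$$a\leq a'\iff\Upsilon(a)\supseteq\Upsilon(a')$$
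defines a $B$-invariant linear quasi-order.

Let $a'\models p|Ba$. Extend $a,a'$ to a $B$-block, pick $b$ between them in it, and take $Z$ containing $b$ but not $a'$. Then $Z$ contains the interval between $a$ and $b$, so $Z\in\Upsilon(a)\setminus\Upsilon(a')$ and $a<a'$. Thus $\leq$ is an ordering.

1) Assume $K<L$ and take $k\in K$, $l\in L$. Pick $l'$ before $l$ in $L$. Any $Z\in\Upsilon(k)\setminus\Upsilon(l')$ contains $k$ but not $l$. Conversely, given $k$ and $l$, pick $k'$ after $k$ in $K$. If $Z$ contains $k'$ but not $l$, then $Z\in\Upsilon(k)\setminus\Upsilon(l)$, so $k<l$.

2) Suppose $k\in K\setminus Z$ and $l\in L\cap Z$. Pick $k'$ after $k$ and $l'$ before $l$, and by 1) take $Z'$ containing $k'$ but not $l'$. Then $Z'$ and $Z$ cross on the intervals $(k,k')$ and $(l',l)$, contradicting (b).
\end{proof}

From now on $p$ is invariant over a small model $M$ and is not generically stable. We put Theorem \ref{known} 2) in a form which involves only finitely many parameters.

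\begin{lem}\label{frame}
There are a formula $\psi(x;z,y)$ over $M$, a finite tuple $e$, and $M$-blocks $I,J$ such that $I+J$ is an $M$-block, indiscernible over $Me$, with the following properties.

For $e'\equiv_Me$, let $\Z(e')$ be the family of all sets defined by instances $\psi(x;d,e')$. Call a sequence $e'$-\textup{regular} if its increasing tuples have, together with $e'$, the same types over $M$ as those of $I+J$ have together with $e$. Then:

(F1) every member of $\Z(e')$ meets every $e'$-regular sequence in an initial segment, and any two elements of such a sequence are separated by a member of $\Z(e')$;

(F2) if $I',J',K,L$ are indexed by $\Q$ and both $I'+K+J'$ and $I'+L+J'$ are $e'$-regular, then no two members of $\Z(e')$ cross on $K,L$.
\end{lem}

\begin{proof}
Apply Theorem \ref{known} 1) to an $M$-block $(c_t)$, and let $A=M\cup\{c_t:t\notin U\}$. By compactness, some instance $\phi(d,x)$ cuts $(c_t)_{t\in U}$ at an irrational point. Now apply Theorem \ref{known} 2), and call the resulting data $A',I,J,d'$.

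By compactness, the conclusion of 2) remains true when $\tp(d'/A'IJ)$ is replaced by one of its formulas $\pi(z)$. Moving an initial segment of $I$ and a final segment of $J$ into $A'$, we may assume that $\pi$ is over $A'$. Let $e\in A'$ list the parameters of $\pi$ and $\phi$, and let $\psi(x;z,e)$ be $\pi(z)\wedge\phi(z,x)$. It is enough to check (F1) and (F2) for $e'=e$.

The formulas $\forall z(\psi(x';z,e)\to\psi(x;z,e))$ and $\exists z(\psi(x;z,e)\wedge\neg\psi(x';z,e))$ hold for $x\in I$ and $x'\in J$. So they hold for all increasing pairs from $e$-regular sequences, which is (F1).

Suppose that $Z,Z'$ contradict (F2). After an automorphism over $Me$ we may assume $I'=I$ and $J'=J$. By Ramsey and compactness, keeping $Z$ and $Z'$ fixed, we may assume that each of $K,L$ is indiscernible over $A'IJ$. By Theorem \ref{known} 3), both $I+K+J$ and $I+L+J$ are then $A'$-indiscernible. This contradicts the choice of $\pi$.
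\end{proof}

Fix these data, and a small model $B$ containing $MI$. We now move $e$ beyond all the blocks in $\M$.

\begin{lem}\label{far}
There is a global $B$-invariant type $s(y)$ extending $\tp(e/M)$ such that, whenever $K$ is a $B$-block and $e'\models s|BK$, the block $K$ is $e'$-regular.
\end{lem}

\begin{proof}
Consider the global partial type in $(y,\bar x)$ which consists of $\tp(eJ/MI)$ and says that $\bar x$ is a Morley sequence of $p$ over $\M$. It is consistent, since $J$ is a Morley sequence over $MI$, and it is $B$-invariant. Extend it to a $B$-invariant complete type, and let $s$ be the restriction of that type to $y$.

Let $(e',J')$ realize the complete type over $BK$. Then $I+K+J'$ is a Morley sequence over $M$, and $I+J'$ is $e'$-regular. By invariance, $K$ is indiscernible over $Be'J'$. By Theorem \ref{known} 3), the sequence $I+K+J'$ is indiscernible over $Me'$, hence $e'$-regular.
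\end{proof}

The next proposition is the main point. It says that the choice of a realization of $s$ does not matter. Note that $e_1$ and $e_2$ are not assumed to be generic over $K$ and $L$.

\begin{prop}\label{agree}
Let $I_0$, $J_0$ and $I_0+J_0$ be $B$-blocks, and let $(e_1,e_2)$ be a Morley sequence of $s$ over $BI_0J_0$. Let $K,L$ be blocks such that $I_0+K+J_0$ and $I_0+L+J_0$ are $B$-blocks. Then no $Z_1\in\Z(e_1)$ and $Z_2\in\Z(e_2)$ cross on $K,L$.
\end{prop}

\begin{proof}
Suppose they do. Then such $K,L,Z_1,Z_2$ exist for every quadruple with the same type over $B$ as $(I_0,J_0,e_1,e_2)$.

Fix $n$, and extend $(e_1,e_2)$ to a Morley sequence $(e_1,\dots,e_n)$ of $s$ over $BI_0J_0$. Put $B'=Be_1\dots e_n$ and $D=B'I_0J_0$. By invariance of $s$, the sequence $I_0+J_0$ is $B'$-indiscernible.

Let $q$ be the limit type of $J_0$ at its lower end, that is, the set of formulas which hold on some nonempty initial segment of $J_0$. It is a global $D$-invariant type. For every $D$-block $K$ of $q$, the sequence $I_0+K+J_0$ is $B'$-indiscernible, so it is $e_j$-regular for each $j$ by Lemma \ref{far}. By (F1) and (F2), Lemma \ref{tests} applies to $q$, the base $D$ and the family $\Z(e_j)$. Let $\leq_j$ be the resulting ordering of $q$.

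We claim that $\leq_i$ and $\leq_j$ are inequivalent for $i<j$. Let $D'\supseteq D$ be small, and split a $D'$-block of $q$ into two blocks $I'+J'$. Then
$$(I',J',e_i,e_j)\equiv_B(I_0,J_0,e_1,e_2).$$
So there are $K,L$ such that $I'+K+J'$ and $I'+L+J'$ are indiscernible, and $Z_i\in\Z(e_i)$, $Z_j\in\Z(e_j)$ which cross on $K,L$. By Ramsey and compactness we may assume that each of $K,L$ is indiscernible over $D'I'J'$. By Theorem \ref{known} 3), both $I'+K+J'$ and $I'+L+J'$ are $D'$-indiscernible, so $K$ and $L$ are $D'$-blocks of $q$. By Lemma \ref{tests} 1) we have $K<_iL$ and $L<_jK$. This proves the claim.

Now take a $D$-block $C$ of $q$, and for each $j$ a set $Z_j\in\Z(e_j)$ which meets $C$ but does not contain it. Given $S\subseteq\{1,\dots,n\}$, Lemma \ref{indep} gives a block $W$ with $W<_jC$ for $j\in S$ and $C<_jW$ for $j\notin S$. By Lemma \ref{tests} 2), we have $W\subseteq Z_j$ for $j\in S$ and $W\cap Z_j=\emptyset$ for $j\notin S$. Thus every Boolean combination of $Z_1,\dots,Z_n$ is nonempty. As $n$ was arbitrary, $\psi$ has the independence property, a contradiction.
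\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
Let $T$ be $NIP$, and let $p$ be a global type invariant over a small model $M$.

1) The following are equivalent:
\begin{itemize}
\item[(i)] $p$ is not generically stable;
\item[(ii)] $p$ has an ordering over some small set;
\item[(iii)] $p$ has a scale over every small $(|M|+|T|)^+$-saturated model $N\supseteq M$.
\end{itemize}

2) Pairwise inequivalent orderings of $p$ are jointly independent, in the sense of Lemma \ref{indep}. Up to equivalence, $p$ has at most $|T|$ scales. If $p|M$ has finite dp-rank $n$, then up to equivalence $p$ has at most $n$ orderings.
\end{thm}

\begin{proof}
1) Clearly (iii) implies (ii). If $p$ has an ordering over $B$, then its Morley pairs over $B$ are not symmetric, so (ii) implies (i).

Assume (i). After an automorphism over $M$, we may assume that the block $I$ of Lemma \ref{frame} lies in $N$. Take $B\prec N$ of size $|M|+|T|$ containing $MI$, take $s$ as in Lemma \ref{far}, and take a $B$-block $I_0$ in $N$. We find a scale over $B_0=BI_0$.

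Let $e_*$ realize $s$ in a larger monster model. Let $\Z$ consist of the traces of the members of $\Z(e_*)$ on the set of realizations of $p|B_0$ in $\M$. This family is $B_0$-invariant, because every automorphism of $\M$ over $B$ extends to an automorphism fixing $e_*$. All $B$-blocks in $\M$ are $e_*$-regular, so (a) of Lemma \ref{tests} holds by (F1). Given $B_0$-blocks $K,L$, let $J_0$ be a $B_0KL$-block. Then $I_0+K+J_0$ and $I_0+L+J_0$ are $B$-blocks, so (b) holds by (F2).

Let $\leq$ be the ordering given by Lemma \ref{tests}, and put
$$\delta(x,x',y):=\exists z\,(\psi(x;z,y)\wedge\neg\psi(x';z,y)).$$
For $B_0$-blocks we have $K<L$ if and only if $\delta(k,l,y)\in s$ for all $k\in K$, $l\in L$. We claim that this is equivalent to the following.

\vspace{3pt}
($*$) There are $J_0$ and $e_1$ such that $I_0+K+J_0$ and $I_0+L+J_0$ are $B$-blocks, $e_1$ realizes both $s|BI_0KJ_0$ and $s|BI_0LJ_0$, and $\delta(k,l,e_1)$ holds for all $k\in K$, $l\in L$.
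\vspace{3pt}

If $K<L$, take a $B_0KL$-block $J_0$ and $e_1\models s|B_0KLJ_0$. Conversely, assume ($*$), and suppose that $l\leq k$ for some $k\in K$, $l\in L$. Let $K'$ be a bounded open interval of $K$ lying strictly after some element that comes after $k$. Let $L'$ be a bounded open interval of $L$ lying strictly before some element that comes before $l$.

Apply $\delta(x,x',e_1)$ to an element of $K$ after $K'$ and an element of $L$ before $L'$. By (F1), some $Z_1\in\Z(e_1)$ contains $K'$ and is disjoint from $L'$.

Now let $e_2\models s|B_0KLJ_0e_1$. The part of $L$ before $l$ is below the part of $K$ after $k$. So $\delta(l_2,k_2,e_2)$ holds for some $l_2$ between $L'$ and $l$ and some $k_2$ between $k$ and $K'$. By (F1), some $Z_2\in\Z(e_2)$ contains $L'$ and is disjoint from $K'$. Then $Z_1$ and $Z_2$ cross on $K',L'$, contradicting Proposition \ref{agree}. This proves the claim.

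All pairs consisting of a $B$-block $S$ and a realization of $s|BS$ have the same type over $B$. Hence ($*$) is a type-definable condition over $B_0$. Let $R$ be the set of pairs $(k,l)$ for which there are $B_0$-blocks $K<L$ having $k$ and $l$ at index $0$. Then $R$ is type-definable over $B_0$. It is contained in $<$, so it is disjoint from its converse. By compactness, some formula $\theta$ over $B_0$ holds on $R$ and fails on its converse. As any element of a block can be given the index $0$, this formula shows that $\leq$ is a scale.

2) The first sentence is Lemma \ref{indep}. Let $\leq_1,\dots,\leq_n$ be pairwise inequivalent orderings over a common base $B\supseteq M$.

Suppose that they are scales given by instances $\theta(x,x',b_j)$ of one parameter-free formula $\theta$. Fix a $B$-block $C$ and $c\in C$. For each $S\subseteq\{1,\dots,n\}$, any element $w$ of the block given by Lemma \ref{indep} satisfies $\theta(w,c,b_j)$ exactly for $j\in S$. So $n$ is bounded in terms of $\theta$, and there are at most $|T|$ classes of scales.

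For the last sentence, split a $B$-block $(c_t)$ into $n$ consecutive blocks. They are mutually indiscernible over $B$. Choose $s_j<t_j$ in the $j$-th of them, take $W$ as in Lemma \ref{indep}, and let $w\in W$. Since $c_{s_j}<_jw<_jc_{t_j}$ and $\leq_j$ is $B$-invariant, none of the $n$ blocks is indiscernible over $Bw$. So the dp-rank of $p|M$ is at least $n$.
\end{proof}

\begin{question}\label{q}
Let $p$ and $q$ be invariant types which do not commute. Do they have scales whose pull-backs to $p\otimes q$ are equivalent? Given a formula in $p$, does every block which is high enough in all the scales of $p$ satisfy it with finitely many exceptions?
\end{question}

\begin{rem}
By Theorem \ref{main}, an invariant type of dp-rank $1$ is either generically stable, or has exactly one ordering up to equivalence. In the second case that ordering is equivalent to a scale.
\end{rem}

In particular the linear order that one obtains by naming an indiscernible sequence is induced by an invariant linear quasi-order on a whole type of the original theory.

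\begin{cor}
Let $I$ be an infinite indiscernible sequence of finite tuples in an $NIP$ theory, which is not an indiscernible set. Then there are a small set $B$ and a $B$-invariant global type $p$ with a scale over $B$, such that $I$ is a Morley sequence of $p$ over $B$. In particular $I$ is strictly increasing in that scale.
\end{cor}

\begin{proof}
Take a sequence indexed by $\Q$ with the same $EM$-type as $I$, and let $p$ be its limit type at the lower end. The Morley sequences of $p$ have this $EM$-type, so $p$ is not generically stable. By Theorem \ref{main} it has a scale over some $B$. Now apply an automorphism which sends a Morley sequence of $p$ over $B$, with the same index order as $I$, onto $I$.
\end{proof}

\section*{A scale which is not definable}

The example is the causal order on the universal cover of the three-dimensional Einstein universe, see \cite{Ein}. We verify the facts that we need about it. Let $E=\R\times S^2$, let $d$ be the spherical distance, and put
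$$(t,v)\leq(t',v')\iff t'-t\geq d(v,v').$$
This is a directed partial order. We call $t$ the \textit{time} of $(t,v)$.

\begin{thm}
The theory of $(E,\leq)$ is $NIP$. The formulas $x\geq b$, for $b\in\M$, generate a complete $\emptyset$-definable type $p$ which is not generically stable.

If $\preceq$ is a linear quasi-order definable over $c$ on a set in $p$, then all realizations of $p|c$ are $\preceq$-equivalent. Moreover a Morley sequence of $p$ meets only finitely many classes of any definable linear quasi-order, whatever its parameters.
\end{thm}

\begin{proof}
Code $t$ by the integer $n=\lfloor t/2\pi\rfloor$ and the point $(\cos t,\sin t)$. The relation $(t,v)\leq(t',v')$ holds if $n'\geq n+2$ and fails if $n'<n$. For $n'=n$ and for $n'=n+1$ it is semialgebraic in the remaining coordinates. So $(E,\leq)$ is interpretable in the disjoint union of $(\mathbb{Z},<)$ and the real field, and is $NIP$.

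Time translations and rotations of $S^2$ are automorphisms. We need one more. Consider the form $\langle(u,v),(u',v')\rangle=v\cdot v'-u\cdot u'$ on $\R^2\times\R^3$. Sending $x=(t,v)$ to the ray through $\hat x=(\cos t,\sin t,v)$ makes $E$ the universal cover of the space $S^1\times S^2$ of null rays. The hyperbolic rotations in the $(u_2,v_1)$-plane preserve the form, and their action on null rays lifts to a flow $(g_r)_{r\in\R}$ on $E$. Each $g_r$ commutes with the time translation by $2\pi$, so it changes times by a bounded amount.

For $x=(t,v)$ and $x'=(t',v')$ we have $\langle\hat x,\hat x'\rangle=\cos d(v,v')-\cos(t'-t)$. This is negative exactly on the union of the disjoint open sets
$$\{(x,x'):|t'-t-2\pi k|<d(v,v')\},\qquad k\in\mathbb{Z}.$$
The flow therefore preserves each of these sets. The one with $k=0$ is the set of incomparable pairs. Distinct comparable points have different times, so along the flow the sign of their time difference cannot change. Hence each $g_r$ is an automorphism of $(E,\leq)$.

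Let $g=g_r$ with $\sinh r=1$. Then $g(0,v)$ has time $\arctan v_1$. So the times of the points of the sphere $g(\{0\}\times S^2)$ fill the interval $[-\pi/4,\pi/4]$.

Let $\mathcal I$ consist of the half-turns of $S^2$ and their conjugates by the maps $\tau\circ g$, where $\tau$ is a time translation. These are involutions of $(E,\leq)$, and they change times by a uniformly bounded amount. Any two points with the same time are exchanged by a member of $\mathcal I$, and so are any two points on a time translate of $g(\{0\}\times S^2)$. Consequently:

\vspace{3pt}
($**$) two points with times $t,t'$, where $|t-t'|\leq1$, are joined by a path of three steps through points with times $t$ and $t'$, in which the two ends of each step are exchanged by a member of $\mathcal I$.
\vspace{3pt}

Pass to an ultrapower $E^*$ of all this structure. Every model of the theory embeds elementarily in some $E^*$, so it is enough to work there. Call two points \textit{close} if their times differ by a finite amount, and call the classes of this relation \textit{galaxies}. Points in different galaxies are ordered by their times. Each $\iota\in\mathcal I^*$ preserves every galaxy. So the map which agrees with $\iota$ on one galaxy and is the identity elsewhere is an automorphism of $(E^*,\leq)$.

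Let $\preceq$ be a linear quasi-order on $Y\subseteq E^*$, both definable over a finite tuple $c$. Write $x\approx y$ if $x,y$ are both outside $Y$, or are both in $Y$ and $\preceq$-equivalent. Two points exchanged by an automorphism over $c$ are $\approx$-equivalent. By ($**$), we get $x\approx y$ whenever the times of $x$ and $y$ differ by at most $1$ and their galaxy does not meet $c$. Since $\approx$ is internal, internal induction on the time difference gives:

\vspace{3pt}
($***$) $x\approx y$ whenever $c$ meets neither the galaxies of $x$ and $y$ nor any galaxy between them.
\vspace{3pt}

Taking $\preceq$ trivial, we see that every definable set contains or avoids $\{x:x\geq b\}$ for some $b$. So $p$ is complete, and it is defined by the scheme $\exists b\,\forall x\geq b\ \chi(x,c)$.

Write $x\ll y$ if every point is $\geq x$ or $\leq y$. This holds when the time of $y$ exceeds that of $x$ by at least $2\pi$. Conversely, considering points antipodal to $x$ shows that $x\ll y$ forces an excess of at least $\pi$. So $y$ is in a later galaxy than $x$ if and only if there are $\ll$-chains of every finite length from $x$ to $y$.

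It follows that the realizations of $p|c$ lie in later galaxies than $c$, and that the terms of a Morley sequence of $p$ lie in increasing galaxies. In particular $p$ is not generically stable. By ($***$), all realizations of $p|c$ are $\approx$-equivalent, and a Morley sequence meets at most $2|c|+1$ classes of $\approx$.
\end{proof}

\begin{rem}
The order of the galaxies is a scale of $p$, with $\theta(x,x')$ the formula $x\leq x'$, and it is $\bigvee$-definable. The structure $(E,\leq)$ does interpret infinite linear orders, for instance segments of light rays. What the example shows is that interpretable linear orders can miss a given unstable type entirely. In particular, for a given indiscernible sequence, the $\bigvee$-definable order of \cite{Orders} cannot always be replaced by a definable one.
\end{rem}

\section*{Acknowledgements}

The existence of scales rests on Simon's construction in \cite{Orders}, and Lemma \ref{tests} adapts his way of comparing points by the sequences which separate them. The transposition argument in Lemma \ref{indep} is the one Shelah used for the strict order property. The conformal invariance of the causal order is classical.

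\begin{thebibliography}{BCDGM08}

\bibitem[BCDGM08]{Ein}
T. Barbot, V. Charette, T. Drumm, W. Goldman and K. Melnick,
\textit{A primer on the $(2+1)$ Einstein universe},
in Recent developments in pseudo-Riemannian geometry, European Mathematical Society, 2008.

\bibitem[CK12]{CK}
A. Chernikov and I. Kaplan,
\textit{Forking and dividing in $NTP_2$ theories},
J. Symbolic Logic 77 (2012), 1--20.

\bibitem[CS09]{CS}
A. Chernikov and P. Simon,
\textit{Naming an indiscernible sequence in $NIP$ theories},
arXiv:0906.2708.

\bibitem[HHM08]{HHM}
D. Haskell, E. Hrushovski and D. Macpherson,
\textit{Stable domination and independence in algebraically closed valued fields},
Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem[MT15]{MT}
S. Moconja and P. Tanovi\'c,
\textit{Asymmetric regular types},
Ann. Pure Appl. Logic 166 (2015), 93--120.

\bibitem[Sim13]{Distal}
P. Simon,
\textit{Distal and non-distal $NIP$ theories},
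Ann. Pure Appl. Logic 164 (2013), 294--318.

\bibitem[Sim15]{Guide}
P. Simon,
\textit{A guide to $NIP$ theories},
Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Sim21]{Orders}
P. Simon,
\textit{Linear orders in $NIP$ structures},
Adv. Math. 393 (2021); arXiv:1807.07949.

\end{thebibliography}

\end{document}
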